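\documentclass[12pt]{amsart}
\usepackage{amsmath,latexsym,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\LA}{{\mathcal L}_A}
\newcommand{\LV}{{\mathcal L}_V}
\newcommand{\I}{{\mathcal I}}
\newcommand{\Td}{T_V^{den}}

\begin{document}

\title[Contractive Ore modules and Euclidean division]{Quantifier elimination in contractive Ore modules by Euclidean division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quantifier elimination theorem of B\'elair and Point for valued modules over an Ore ring, whose main examples are separably closed valued fields with the Frobenius map. The finest congruence of a system can be tightened or relaxed without affecting solvability, as long as it remains the finest, and this reduces the elimination to Euclid's algorithm.
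\end{abstract}
\maketitle

\section{Introduction}

Let $(K,v)$ be a separably closed valued field of characteristic $p>0$ and finite imperfection degree. The Frobenius map makes $K$ a module over a skew polynomial ring, and the valuation provides the subgroups $V_\delta=\{x: v(x)\ge\delta\}$. Rohwer (\cite{R}) obtained model-completeness results for Laurent series fields viewed in this way, and B\'elair and Point (\cite{BP1}) eliminated quantifiers in similar structures with an isometry in place of the Frobenius map. Without the valuation, Dellunde, Delon and Point (\cite{DDP}) showed that the module $K$ has quantifier elimination once Srour's $\lambda$-functions (\cite{Sr}) are added. B\'elair and Point then treated the $\lambda$-functions and the $V_\delta$ together. They proved that, in a class of valued modules containing $K$, every positive primitive (p.p.) formula is equivalent to a positive quantifier-free one (\cite[Proposition 6.2]{BP2}). In this paper we give a simpler proof of that theorem (Proposition \ref{EQ}). Related eliminations are due to Hong (\cite{Ho}), in a language with multiplication, and to Onay (\cite{On1}, \cite{On2}), for divisible modules in a two-sorted language.

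The proof in \cite{BP2}, which is the only one we know of, goes through five lemmas on special systems and an induction with four cases. It trades separable equations for congruences and back, and performs Euclidean divisions in between (\cite[Lemmas 5.2--5.4]{BP2}). That idea is our starting point. Most of the work there is caused by inseparable congruences, which reappear after each division and are made separable again by multiplying by powers of $t$ and changing the unknown. We avoid that operation altogether. The finest congruence of a system, separable or not, can be given any precision for which it remains the finest (Lemma \ref{slide}). We can therefore bring the two finest congruences to the same level, tighten the one of smaller degree, and divide the other by it. This one step is the whole induction (Proposition \ref{euclid}). It requires neither a growth condition on the endomorphism nor a division algorithm over the valuation ring.

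The proof of Proposition \ref{EQ} is self-contained. Our notation is close to that of \cite{BP2}. Statement numbers and comments on that paper refer to its arXiv version of May 2014.

\section{Difference fields as modules}

Throughout, $(K,v)$ is a valued field with value group $\Gamma$, and $\sigma$ is an endomorphism of $K$. We make two assumptions. First, $K$ has a finite basis $1=c_0,\dots,c_{n-1}$ over $K^\sigma$. Second, there is an automorphism $\tau$ of the ordered group $\Gamma$ such that $v(a^\sigma)=\tau(v(a))$ for all $a\in K^\times$.

Let $A=K[t;\sigma]$ be the ring of polynomials $r=\sum_k t^ka_k$, $a_k\in K$, with the rule $at=ta^\sigma$. We put $\deg 0=-\infty$. Given $r,r'\in A$ with $r\ne0$, cancelling leading terms yields $q,s\in A$ with $r'=rq+s$ and $\deg s<\deg r$. We call $r$ {\em separable} if $a_0\neq0$, that is, if $r\notin tA$. We denote by $\I$ the set of those $r$ for which $\min_k v(a_k)=0$.

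\begin{definition}
The language $\LA$ is that of right $A$-modules with additional unary function symbols $\lambda_0,\dots,\lambda_{n-1}$. The $\LA$-theory $T_\sigma$ says that $M$ is a right $A$-module and that
$$M^n\to M,\qquad (x_i)_{i<n}\mapsto\sum_{i<n}x_i\cdot tc_i,$$
is a bijection with inverse $x\mapsto(\lambda_i(x))_{i<n}$.
\end{definition}

In particular the $\lambda_i$ are additive. The field $K$, with $x\cdot t=x^\sigma$, is a model of $T_\sigma$.

\begin{notation}
(Cf. \cite{DDP}.) For $r=\sum_{k\ge1}t^ka_k\in tA$, write $a_k=\sum_i a_{ki}^\sigma c_i$ and set $r^{(i)}=\sum_{k\geq 1} t^{k-1}a_{ki}$. Then $r=\sum_i r^{(i)}tc_i$, so that in $T_\sigma$
\begin{equation}\label{comp}
\lambda_i(x\cdot r)=x\cdot r^{(i)}.
\end{equation}
If $r\ne0$, the $r^{(i)}$ have smaller degree than $r$ and are not all zero.
\end{notation}

\begin{notation}
For nonzero $r=\sum_k t^ka_k\in A$ and $\gamma\in\Gamma$, we write, as in \cite{On2},
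$$\gamma\cdot r=\min\{\tau^k(\gamma)+v(a_k): a_k\ne0\}.$$
This is $\Upsilon^{-1}(r,\gamma)$ in \cite{BP2}. The map $\gamma\mapsto\gamma\cdot r$ is the minimum of finitely many increasing bijections of $\Gamma$. So it is itself an increasing bijection, whose inverse is the maximum of their inverses.
\end{notation}

\section{Abelian structures}

\begin{definition}
Let $\LV$ be $\LA$ with a unary predicate $V_\delta$ for each $\delta\in\Gamma$. The theory $T_V^+$ consists of $T_\sigma$ and the following axioms:
\begin{enumerate}
\item[(V1)] each $V_\delta$ is a subgroup, and $V_{\delta'}\subseteq V_\delta$ for $\delta\le\delta'$;
\item[(V2)] $V_\delta\cdot a=V_{\delta+v(a)}$ for $a\in K^\times$, and $x\in V_\delta\leftrightarrow x\cdot t\in V_{\tau(\delta)}$;
\item[(V3)] $V_0\subseteq V_0\cdot q$ for every separable $q\in\I$.
\end{enumerate}
A model $M$ is {\em valued} if $V_\delta=\{x:w(x)\ge\delta\}$ for all $\delta$, where $w:M\to\Gamma\cup\{\infty\}$ is a map taking the value $\infty$ only at $0$.
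\end{definition}

By (V1) and (V2), for $r\neq0$ and $\gamma\in\Gamma$ we have
\begin{equation}\label{cont}
V_\gamma\cdot r\subseteq V_{\gamma\cdot r}.
\end{equation}
The next lemma is an approximate converse. Part (a) is \cite[Corollary 4.6]{BP2}, with the same rescaling proof. Part (b) adapts the classical perturbation argument by which a nontrivially valued separably closed field is dense in its algebraic closure.

\begin{lemma}\label{lift}
Let $M\models T_V^+$, let $r\in A$ be nonzero and let $\gamma\in\Gamma$.
\begin{enumerate}
\item[(a)] If $r$ is separable, then $V_{\gamma\cdot r}\subseteq V_\gamma\cdot r$.
\item[(b)] In all cases, $V_{\gamma\cdot r}\subseteq V_\gamma\cdot r+V_\delta$ for every $\delta\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $r=\sum_kt^ka_k$ and choose $a,b\in K^\times$ with $v(a)=\gamma$ and $v(b)=\gamma\cdot r$. Then $q=arb^{-1}=\sum_k t^ka^{\sigma^k}a_kb^{-1}$ is separable and lies in $\I$. Hence
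$$V_{\gamma\cdot r}=V_0\cdot b\subseteq V_0\cdot qb=V_0\cdot ar=V_\gamma\cdot r.$$

(b) We may assume that $r\in tA$ and $\delta\ge\gamma\cdot r$. Choose $e\in K^\times$ with $v(e)=\delta-\gamma$. Then $r+e$ is separable and $\gamma\cdot(r+e)=\min\{\gamma\cdot r,\delta\}=\gamma\cdot r$. By (a), $V_{\gamma\cdot r}\subseteq V_\gamma\cdot(r+e)\subseteq V_\gamma\cdot r+V_\delta$.
\end{proof}

\begin{definition}
Let $\Td$ be $T_V^+$ together with the density axioms
\begin{enumerate}
\item[(V4)] $M=M\cdot r+V_\delta$ for every nonzero $r\in A$ and every $\delta\in\Gamma$.
\end{enumerate}
\end{definition}

\begin{corollary}\label{valued}
Every valued model of $T_V^+$ is a model of $\Td$.
\end{corollary}

\begin{proof}
Given $r\ne0$, each element lies in $V_{\gamma\cdot r}$ for some $\gamma\in\Gamma$. Apply Lemma \ref{lift}(b).
\end{proof}

\begin{remark}\label{compare}
The theory $T_V^{sep}$ of \cite{BP2} is $T_V^+$ under the further hypothesis that $\tau(\gamma)\ge2\gamma$ for $\gamma\ge0$.\footnote{In \cite{BP2} the predicates are indexed by a chain $\Delta$ on which $\Gamma$ acts transitively. The map $\gamma\mapsto0_\Delta+\gamma$ identifies $\Gamma$ with $\Delta$, respecting the order and $\tau$. The inclusion in (V1) is misprinted there in the opposite direction.} The elimination theorem of that paper is to be read as a statement about the valued models of $T_V^{sep}$ and their common theory, since its two tools, \cite[Corollaries 4.6 and 4.8]{BP2}, are established for valued modules. By Corollary \ref{valued}, working in $\Td$ covers all of these. Nothing is lost by stating (V4) explicitly: we check in \S6 that the theorem fails without it, and in fact implies it.
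\end{remark}

\begin{example}\label{scf}
Let $K$ be separably closed, of characteristic $p$ and finite imperfection degree, and let $\sigma$ be the Frobenius map. Then $\tau(\gamma)=p\gamma$. This map is onto, because for $v(a)<0$ a root of $X^p-X-a$ has value $v(a)/p$.

The module $K$ is a valued model of $T_V^+$, and only (V3) needs an argument. Let $q=\sum_k t^ka_k\in\I$ be separable and let $b\ne0$ with $v(b)\ge0$. The polynomial $\sum_k a_kX^{p^k}-b$ is separable, so it equals $-b\prod_j(1-X/x_j)$ with $x_j\in K^\times$. If all the $v(x_j)$ were negative, all the $v(a_k)$ would be positive. So some root $x_j$ lies in $V_0$.
\end{example}

\section{Systems of congruences}

We write $x\equiv_\delta y$ for $V_\delta(x-y)$. To include equations, we put $V_\infty=\{0\}$ and $\infty\cdot r=\infty$.

\begin{definition}
A {\em system} in the variable $u$ is a formula
$$\bigwedge_{i=1}^d\; u\cdot r_i\equiv_{\gamma_i\cdot r_i}b_i,$$
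where $d\geq 1$, the $r_i\in A$ are nonzero, $\gamma_i\in\Gamma\cup\{\infty\}$, and the $b_i$ are terms not containing $u$. We require that $\gamma_i=\infty$ for at most one $i$, and that $r_i$ be separable for that $i$. We call $\gamma_i$ the {\em level} of the $i$-th congruence.
\end{definition}

Every congruence $u\cdot r\equiv_\delta b$ with $r\ne0$ has a level, since $\gamma\mapsto\gamma\cdot r$ is bijective. By \eqref{cont}, the solution set of a congruence of level $\gamma$ is invariant under translation by $V_\gamma$. The finest congruences of a system are those of highest level.

\begin{lemma}\label{slide}
Let $S$ and $S'$ be systems which differ only in the levels $\gamma_1$ and $\gamma_1'$ of their first congruence. Suppose that $\gamma_1,\gamma_1'\ge\gamma_i$ for all $i\ge2$. Then $\exists u\,S$ and $\exists u\,S'$ are equivalent in $T_V^+$.
\end{lemma}

\begin{proof}
Say $\gamma_1<\gamma_1'$, so that $\gamma_1\in\Gamma$ and $S'$ implies $S$. Conversely, let $u$ satisfy $S$. Then $u\cdot r_1-b_1\in V_{\gamma_1\cdot r_1}$. Lemma \ref{lift} (part (a) if $\gamma_1'=\infty$, part (b) otherwise) gives $x\in V_{\gamma_1}$ with
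$$(u-x)\cdot r_1-b_1\in V_{\gamma_1'\cdot r_1}.$$
For $i\ge2$ we have $x\in V_{\gamma_i}$, so $u-x$ still satisfies the $i$-th congruence. Thus $u-x$ satisfies $S'$.
\end{proof}

\begin{proposition}\label{euclid}
Let $S$ be a system with right-hand sides $b_1,\dots,b_d$. In $\Td$, the formula $\exists u\,S$ is equivalent to a conjunction of $d-1$ formulas of the form $V_\delta(\sum_i b_i\cdot s_i)$, with $\delta\in\Gamma$ and $s_i\in A$.
\end{proposition}

\begin{proof}
We use induction on $\sum_i(1+\deg r_i)$. If $d=1$, we may take $\gamma_1=0$ by Lemma \ref{slide}, and then $\exists u\,S$ is true by (V4).

Let $d\ge2$, and number the congruences so that $\gamma_1\ge\gamma_2\ge\dots\ge\gamma_d$. By Lemma \ref{slide} we may lower $\gamma_1$ to $\gamma_2$, which is finite. The first two congruences now both have the highest level. Exchanging them if necessary, we may assume that $\deg r_1\le\deg r_2$. Write
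$$r_2=r_1q+s,\qquad q\neq0,\quad \deg s<\deg r_1,$$
and put $\delta=\gamma_2\cdot r_2$. By Lemma \ref{slide} again, we may raise $\gamma_1$ within $\Gamma$ until $(\gamma_1\cdot r_1)\cdot q\ge\delta$. By \eqref{cont}, the first congruence then implies $u\cdot r_1q\equiv_\delta b_1\cdot q$. So the second can be replaced by
$$u\cdot s\equiv_\delta b_2-b_1\cdot q.$$
If $s\ne0$, the induction hypothesis applies to the new system. If $s=0$, we move $V_\delta(b_2-b_1\cdot q)$ outside the quantifier and apply the induction hypothesis to the other $d-1$ congruences.
\end{proof}

\section{Quantifier elimination}

It remains to bring a p.p. formula into the form of a system. We do this while keeping the $\lambda$-functions away from the quantified variables.

Let $\bar u=(u_1,\dots,u_k)$ and $\bar y$ be disjoint tuples of variables. Call an equation or a congruence {\em linear in $\bar u$} if it has the form
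$$u_1\cdot r_1+\dots+u_k\cdot r_k\equiv_\delta b(\bar y),$$
where $r_j\in A$, $\delta\in\Gamma\cup\{\infty\}$, and $b$ is any $\LA$-term in $\bar y$ alone. The following lemma is the first step of the reduction to separable triangular form used in \cite{DDP}.

\begin{lemma}\label{pivot}
Let $k\ge1$ and let $E$ be a finite conjunction of equations linear in $\bar u$. After renumbering the $u_j$, $E$ is equivalent in $T_\sigma$ to such a conjunction in which $u_1$ has at most one nonzero coefficient, and that coefficient is separable.
\end{lemma}

\begin{proof}
We may assume that some coefficient in $E$ is nonzero. Among the linear equations $\sum_ju_j\cdot r_j=b(\bar y)$ which follow from $E$ in $T_\sigma$ and have a nonzero coefficient, choose one with $\max_j\deg r_j$ least, and add it to $E$. If all its coefficients were in $tA$, then \eqref{comp} would give $\sum_ju_j\cdot r_j^{(i)}=\lambda_i(b(\bar y))$ for every $i$, and one of these equations would contradict minimality. So some $r_j$, say $r_1$, is separable.

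Now run Euclid's algorithm on the coefficients of $u_1$, subtracting right multiples of one equation from another, until a single nonzero coefficient $r$ remains. These operations preserve the solutions, and also the right ideal generated by the coefficients of $u_1$. Hence $r_1\in rA$. Since $r_1\notin tA$, we have $r\notin tA$.
\end{proof}

\begin{proposition}\label{EQ}
Each p.p. $\LV$-formula is equivalent in $\Td$ to a conjunction of atomic formulas. In particular, the same equivalence holds in all valued models of $T_V^{sep}$.
\end{proposition}

\begin{proof}
Suppose a subterm $\lambda_i(f)$ occurs, where $f$ contains no $\lambda$-function. Introduce new existentially quantified variables $z_0,\dots,z_{n-1}$, replace that subterm by $z_i$, and add the equation $f=\sum_jz_j\cdot tc_j$. Repeating this removes all the $\lambda$-functions. So it suffices to treat formulas $\exists u_1\cdots\exists u_k\,\phi(\bar u,\bar y)$, where $\phi$ is a conjunction of equations and congruences linear in $\bar u$. We do so by induction on $k$, the case $k=0$ being trivial.

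Apply Lemma \ref{pivot} to the equations of $\phi$. The conjuncts in which $u_1$ has a nonzero coefficient, if there are any, now form a system in $u_1$. Its right-hand sides have the form $b(\bar y)-\sum_{j\ge2}u_j\cdot r_j$. Proposition \ref{euclid} eliminates $\exists u_1$ in favour of congruences on $A$-linear combinations of these terms. Such congruences are linear in $(u_2,\dots,u_k)$, as are the remaining conjuncts, so the induction hypothesis applies.

The last assertion follows from Corollary \ref{valued}.
\end{proof}

We recover \cite[Corollary 6.3]{BP2} in the same way as it is obtained there. An {\em index sentence} states that $[\varphi(M):\varphi(M)\cap\psi(M)]\ge m$, for an integer $m$ and p.p. formulas $\varphi,\psi$ in one free variable. Consider abelian groups equipped with additive functions and predicates for subgroups. The Baur--Monk theorem, in its form for abelian structures (see \cite{Pr}), says that each formula is equivalent, uniformly in all such structures, to a boolean combination of p.p. formulas and index sentences. With Proposition \ref{EQ} and Example \ref{scf}, it gives the following.

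\begin{corollary}
Each $\LV$-formula is equivalent in $\Td$ to a boolean combination of atomic formulas and index sentences. Hence every completion of $\Td$ has quantifier elimination. This applies to the $\LV$-theory of a separably closed valued field of characteristic $p$ and finite imperfection degree, with the Frobenius map. \qed
\end{corollary}

\section{Models without density}

This section is not used above. It justifies the last sentence of Remark \ref{compare}. First, the elimination fails for some models of $T_V^{sep}$ which are not valued.

\begin{example}
Let $K$ be an algebraically closed valued field of characteristic $p$ and $\sigma$ the Frobenius map, so that $n=1$. Let $M$ be the skew Laurent polynomial ring $K[t,t^{-1};\sigma]$, with $\lambda_0(x)=xt^{-1}$ and $V_\delta=\{0\}$ for all $\delta$. Then $M$ satisfies $T_\sigma$ and (V1)--(V3). A term in one variable acts as right multiplication by an element of the domain $M$, so all nonzero elements satisfy the same quantifier-free formulas. However, $\exists u\;(u\cdot(t-1)=y)$ holds for $y=t-1$ and fails for $y=1$.
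\end{example}

Second, (V4) must hold in any class of models of $T_V^+$ which contains a nontrivial valued one and for which the theorem is true.

\begin{proposition}
Assume that $\Gamma\ne0$. Let $M,N\models T_V^+$, with $N$ valued and nonzero. Suppose that each p.p. formula is equivalent in $M$ and in $N$ to one and the same positive quantifier-free formula. Then $M\models\Td$.
\end{proposition}

\begin{proof}
Fix $r\ne0$ and $\delta\in\Gamma$, and let $\theta(y)$ be a disjunction of conjunctions of atomic formulas which is equivalent to $\exists u\,(u\cdot r\equiv_\delta y)$ in both structures. It holds identically in $N$ by Corollary \ref{valued}. We must show that it holds identically in $M$.

Let $\ell$ be the number of occurrences of $\lambda$-functions in $\theta$. Iterating the decomposition in $T_\sigma$ gives $e_1,\dots,e_m\in t^\ell A$ such that, in every model, each $y$ has the form $\sum_jz_j\cdot e_j$. Substitute this expression in $\theta$. By \eqref{comp}, applying a $\lambda_i$ turns coefficients in $t^{h+1}A$ into coefficients in $t^hA$. So each atomic subformula becomes, in $T_\sigma$, a formula $\sum_jz_j\cdot s_j\equiv_\varepsilon0$ with $s_j\in A$ and $\varepsilon\in\Gamma\cup\{\infty\}$.

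If some $s_j$ is nonzero, this formula defines a subgroup of infinite index in $N^m$. Indeed, take $\eta\in\Gamma$ with $\eta\le\varepsilon$. Then $N\cdot s_j$ maps onto $N/V_\eta$ by (V4), and this quotient is infinite because $w$ takes infinitely many values below $\eta$. By Neumann's lemma (\cite{N}), a group is never a finite union of subgroups of infinite index. So in some disjunct of $\theta$ all the coefficients $s_j$ vanish, and that disjunct holds identically in $M$.
\end{proof}

\end{document}
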